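\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\OPTFD}{\mathtt{OPT}_{\mathtt{FD}}}
\newcommand{\REW}{\mathtt{REW}}
\newcommand{\ALG}{\mathtt{ALG}}
\newcommand{\Pool}{\texttt{PoolBwK}}
\newcommand{\Gmin}{G_{\min}}
\newcommand{\Gmax}{G_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mF}{\mathcal{F}}

\title{The Optimal Competitive Ratio for\\ Adversarial Bandits with Knapsacks}
\author{Claude}
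\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{Adversarial Bandits with Knapsacks}, a bandit problem with $K$ arms, $T$ rounds, and $d$ resources of budget $B$ each. The best competitive ratios established against the best fixed distribution over arms are $O(\log d\cdot\log T)$ and $T/B$. We design an algorithm whose ratio is within a factor $1+\eps$ of
\[ \max\Big\{1,\ \tfrac{T}{B}\big(1-(dT/G)^{-B/T}\big)\Big\}\ \le\ \min\big\{\tfrac TB,\ \ln(dT)\big\}, \]
where $G$ is the additive term in the guarantee. The guarantee holds with high probability against an adaptive adversary. It only needs $B$ and $G$ to exceed $K$ times a polylogarithmic factor, whereas earlier ratios need them to be polynomial in $T$.

We prove that this expression is optimal, including the leading constant. Polylogarithmically many arms suffice for the lower bound if either $d$ is subpolynomial in $T/G$ or $T/B$ is at least polylogarithmic. We also show that the condition on $B$ is necessary up to logarithmic factors.
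\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{Bandits with Knapsacks} (BwK), each pull of an arm earns a reward and uses up some of $d$ resources. The algorithm sees only the outcome of the arm it pulls. Play ends after $T$ rounds, or earlier if the budget $B$ of some resource is exceeded. The model was introduced by \citet{BKS18} and covers pricing with limited inventory, ad allocation, and bidding under a budget.

\citet{ISSS22} formulated the adversarial version, in which the outcomes are arbitrary. They showed that sublinear regret is impossible, and turned to the \emph{competitive ratio} against the best fixed distribution over arms. Let $\OPT$ be the value of this benchmark and $\REW$ the algorithm's reward. Given a range $[\Gmin,\Gmax]$ with $\OPT\le\Gmax$, their main theorem states that
\begin{equation}\label{eq:intro-old}
\E[\REW]\ \ge\ \frac{\OPT-\Gmin}{(d+1)\ln\Gamma}-\tilde O\Big(\big(1+\tfrac{\OPT}{dB}\big)\sqrt{KT}\Big),
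\qquad\text{where } \Gamma:=\frac{\Gmax}{\Gmin}.
\end{equation}
One can always take $\Gmax=T$, which gives the ratio $O(d\log T)$. Later work improved the ratio to $O(\log d\cdot\log T)$ \citep{KS20}, and to $T/B$, which is better for large budgets \citep{CCK22}. All three results have additive terms that are polynomial in $T$.

\xhdr{Algorithmic contributions.}
Our results are stated in terms of the function
\[ \varphi_n(z):=n\,\big(1-z^{-1/n}\big) \qquad\text{and the number}\qquad \alpha^*:=\max\{1,\ \varphi_{T/B}(d\,\Gamma)\}. \]
The value $\varphi_n(z)$ is at most $\min\{n,\ln z\}$. It approaches $n$ when $n\ll\ln z$, and $\ln z$ when $n\gg\ln z$. Our main result (Theorem~\ref{thm:main}) is an algorithm that achieves, with probability at least $1-\delta$,
\begin{equation}\label{eq:intro-new}
\REW\ \ge\ \frac{\OPT-\Gmin}{(1+\eps)\,\alpha^*}
\qquad\text{whenever}\qquad
\min\{B,\Gmin\}\ \ge\ \Omega\big(K\eps^{-3}\log^3(dKT/\delta)\big).
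\end{equation}
Thus, the logarithms of $d$ and $T$ add rather than multiply. There is no separate regret term, and the budget can be as small as $\tilde O(K)$. For the range $[\sqrt T,T]$ considered by \citet{ISSS22}, the ratio drops from $\frac{d+1}{2}\ln T$ to at most $(1+\eps)(\ln d+\frac12\ln T)$.

The algorithm, called \Pool, charges a bandit algorithm a price for each resource. It keeps a \emph{pool} of the $B$ highest prices posted so far for that resource. The sum of the pool bounds what the benchmark could have been charged. Prices are adjusted so that this sum grows at most $\alpha\approx\alpha^*$ times faster than the algorithm's own payments. The function $\varphi$ then arises from two applications of Jensen's inequality.

\xhdr{Hardness of the problem.}
The following example explains the formula. There is one resource, and time is split into $n=T/B$ phases. Phase $j$ offers a new arm on which the entire budget can be spent for a total reward of $\Gmin\,g^j$, where $g=\Gamma^{1/n}$. The offers may cease after any phase. To keep up with ratio $\alpha$, an algorithm must spend a $(1-1/g)/\alpha$ fraction of its budget per phase. Hence $\alpha\ge n(1-1/g)=\varphi_n(\Gamma)$.

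We extend this example to many resources, and obtain $\alpha\ge(1-o(1))\,\varphi_{T/B}(d\Gamma)$ (Theorem~\ref{thm:LB}). For fixed $d$ and large $T/B$ and $\Gamma$, the optimal ratio is $\ln(d\Gamma)$ up to an \emph{additive} $o(1)$. The same method shows that the ratio $O(\ln(T/\OPT))$ is unattainable (Proposition~\ref{prop:uniform}), which answers a question of \citet{ISSS22}. Finally, if the budget is smaller than $K$, but still at least polylogarithmic, then the optimal ratio is $\tilde\Theta(K/B)$ (Theorem~\ref{thm:small}).

\xhdr{Discussion.}
Like the earlier ratios, $\alpha^*$ does not depend on $K$, and our lower bounds show that no such ratio can do better. They use polylogarithmically many arms, except when $d$ is at least polynomial in $\Gamma$ and $T/B$ is at most polylogarithmic. In that case they use quasi-polynomially many. We do not determine the optimal ratio for instances with fewer arms; see Section~\ref{sec:open}.

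\section{Related work}\label{sec:related}

Feeding Lagrangian payoffs to a bandit algorithm is the approach of \citet{ISSS22}. Besides \eqref{eq:intro-old}, they obtain the ratio $O(d\log T)$ with high probability when $B\cdot\OPT\ge\tilde\Omega(KT^{7/4})$, and a lower bound of $\Omega(\log(T/B))$ with two arms. \citet{KS20} derive prices from a smoothed norm of the consumption vector. They obtain the ratio $O(\log d)$ when $\OPT$ is known and $O(\log d\cdot\log T)$ otherwise, and describe both as tight. Each of the two factors is needed on its own, but \eqref{eq:intro-new} shows that their product is not needed once $B$ and the additive term exceed $\tilde O(K)$. Our comparison with a scaled-down benchmark also appears in \citet{KMS23}. The algorithm of \citet{CCK22} has ratio $T/B$, and also has sublinear regret on stochastic instances with $B=\Omega(T)$; we make no claim of the latter kind. Other papers restrict the adversary or change the benchmark \citep{FT23,BLMSX25,BLMSX26}.

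Prices that grow rapidly with consumption are classical in online routing and packing \citep{AAP93,BN09}, where the number of resources and the range of values enter under a single logarithm. \citet{SMS25} use such potentials for online learning with budgets, including bandit feedback and multiple resources; see also \citet{SS26}. Their guarantees allow overspending: regret is $\tilde O(\sqrt T)$ and consumption is $O(B\log T)+\tilde O(\sqrt T)$. This already points to a ratio of order $\log(dT)$ for budgets above $\sqrt T$. Our contributions beyond this are the sharp ratio as a function of $T/B$, and its validity with high probability for budgets down to $\tilde O(K)$.

An expression similar to $\varphi$ governs one-way trading with a known number of periods \citep{EFKT01}, and the example above is adapted from that problem. Computing a price from the $B$ largest values seen so far is reminiscent of \citet{FKMMP09}. Our main lower bound hides one resource in a shrinking set, an idea from online load balancing \citep{ANR95}. Our bandit subroutine combines known ingredients: the log-barrier regularizer \citep{FLLST16}, and a bias driven by the largest importance weight \citep{LLWZ20,ZL22}.

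\section{Preliminaries}\label{sec:prelims}

We write $[K]=\{1,\dots,K\}$ and $u^+=\max\{u,0\}$, and let $\Delta_K$ be the set of distributions on $[K]$.

\xhdr{Adversarial BwK.}
There are $K\ge2$ arms, $T\ge 2$ rounds, and $d$ resources, each with an integer budget $B\le T$. In round $t$, the adversary sets a reward $r_t(a)\in[0,1]$ and consumptions $c_{t,i}(a)\in[0,1]$, $i\in[d]$, for each arm $a$. The algorithm chooses an arm $a_t$ and observes these values for $a_t$ only. Play ends after the first round in which the total consumption of some resource exceeds $B$, and $\REW$ is the total reward collected. As usual, one arm is the \emph{null arm}, whose reward and consumption are always $0$. An \emph{oblivious} adversary fixes all outcomes in advance. An \emph{adaptive} adversary may base round $t$ on $a_1,\dots,a_{t-1}$. We extend $r_t$ and $c_{t,i}$ linearly to $\Delta_K$.

\xhdr{Benchmarks.}
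We compete with the stopped linear program of \citet{ISSS22}:
\begin{equation}\label{eq:OPT}
\OPT:=\max\Big\{\sum_{t\le\tau}r_t(X)\ :\ \tau\in[T],\ X\in\Delta_K,\ \sum_{t\le\tau}c_{t,i}(X)\le B\ \ \forall i\in[d]\Big\}.
\end{equation}
For an adaptive adversary, it is evaluated on the realized outcomes. Let $\OPTFD$ be the largest expected reward obtained by sampling arms from a fixed distribution until play ends. The two benchmarks are interchangeable for our purposes. Throughout, $\delta\in(0,1)$ is the failure probability, and
\[ \ell:=\ln(3dKT^2/\delta). \]

\begin{lemma}\label{lem:FD}
If the adversary is oblivious, $\eps\in(0,1]$ and $B\ge4\ell/\eps^2$, then $|\OPTFD-\OPT|\le2\eps\,\OPT$.
\end{lemma}

The proof is in Appendix~\ref{app:FD}. We fix a range $1\le\Gmin\le\Gmax\le T$, and write $\Gamma=\Gmax/\Gmin$ and $n=T/B$.

\xhdr{The function $\varphi$.}
For $n,z\ge1$, the function $\varphi_n(z)$ is nondecreasing in both arguments, and
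\begin{equation}\label{eq:phi}
\ln z-\tfrac{1}{2n}\ln^2z\ \le\ \varphi_n(z)\ \le\ \min\{n,\ln z\}.
\end{equation}
As a function of $\ln z$, it is concave, $1$-Lipschitz, and zero at $0$.

\xhdr{Adversarial bandits.}
Our subroutine faces a bandit problem without resources, in which an adaptive adversary chooses payoffs $f_t\in[-1,1]^K$. We call a bandit algorithm \emph{$(\gamma,W)$-good}, where $W\ge1$, if with probability at least $1-\delta/T$,
\begin{equation}\label{eq:good}
\sum_{t\le\tau}\big(f_t(a)-\gamma|f_t(a)|\big)\ \le\ \sum_{t\le\tau}\big(f_t(a_t)+\gamma|f_t(a_t)|\big)+W
\qquad\forall\tau\in[T],\ a\in[K].
\end{equation}
An ordinary regret bound $W$ that holds in all rounds implies \eqref{eq:good}. The slack $\gamma$ lets us avoid a polynomial dependence on $T$.

\begin{lemma}\label{lem:good}
For each $\gamma\in(0,\frac13]$ there is a $(\gamma,W)$-good algorithm with $W=12K\ell^2/\gamma$.
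\end{lemma}

We prove this lemma in Appendix~\ref{app:good}.

\section{A new algorithm for Adversarial BwK}\label{sec:alg}

\subsection{Our algorithm: prices and pools}

The algorithm takes an accuracy $\eps\in(0,1]$, the range $[\Gmin,\Gmax]$, and a bandit algorithm $\ALG$. Its parameters are
\begin{equation}\label{eq:params}
\gamma=\frac{\eps}{40},\qquad \alpha=(1+10\gamma)\,\alpha^*,\qquad \eta=\frac{\ell}{\gamma\alpha B},\qquad G_0=(1-4\gamma)\,\Gmin,\qquad \theta_0=\frac{G_0}{dB}.
\end{equation}
For each resource $i$, it maintains a price $\lambda_{t,i}$ and a multiset $H_i$ of $B$ numbers, called the pool.

\begin{framed}
\noindent{\bf Algorithm \Pool.} For each resource $i$, set $\lambda_{1,i}=\theta_0$ and fill $H_i$ with $B$ copies of $\theta_0$.\\
In each round $t=1,\dots,T$:
\begin{enumerate}
\item Let $S_t$ be the smallest power of $2$ that is at least $\max\{1,\|\lambda_1\|_1,\dots,\|\lambda_t\|_1\}$. If $t=1$ or $S_t>S_{t-1}$, start a fresh copy of $\ALG$.
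\item Play the arm $a_t$ chosen by $\ALG$, and report to it the payoff $\big(r_t(a_t)-\sum_i\lambda_{t,i}\,c_{t,i}(a_t)\big)/S_t$.
\item For each resource $i$, let $\theta_{t,i}=\min H_i$ and set
\begin{equation}\label{eq:update}
\lambda_{t+1,i}=\lambda_{t,i}+\eta\,\big(\alpha\,\lambda_{t,i}\,c_{t,i}(a_t)-(\lambda_{t,i}-\theta_{t,i})^+\big).
\end{equation}
If $\lambda_{t,i}>\theta_{t,i}$, replace one copy of $\theta_{t,i}$ in $H_i$ by $\lambda_{t,i}$.
\item If the total consumption of some resource exceeds $B-1$, \emph{halt}: play the null arm from now on.
\end{enumerate}
\end{framed}

A price rises when the algorithm pays it, and falls when it enlarges the pool. So, a price can stay high only if the algorithm keeps paying it. In particular, a brief burst of consumption does not raise the price permanently. This is how the algorithm benefits from a bounded $T/B$.

\subsection{Performance guarantees}

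\begin{theorem}\label{thm:main}
Consider Adversarial BwK with an adaptive adversary. Suppose $\ALG$ is $(\gamma,W)$-good for $\gamma=\eps/40$, and $\min\{B,\Gmin\}\ge4W\ell/\gamma^2$.
\begin{itemize}
\item[(a)] \Pool{} never exceeds a budget, and with probability at least $1-\delta$,
\begin{equation}\label{eq:main}
\REW\ \ge\ \frac{\min\{\OPT,\Gmax\}-\Gmin}{(1+\eps)\,\max\{1,\varphi_{T/B}(d\Gamma)\}}.
\end{equation}
With the algorithm from Lemma~\ref{lem:good}, the hypothesis reads $\min\{B,\Gmin\}\ge48K\ell^3/\gamma^3$.
\item[(b)] In particular, for any budget $B\ge48K\ell^3/\gamma^3$, one can achieve with probability at least $1-\delta$
\[ \REW\ \ge\ \frac{\OPT-O(K\ell^3/\eps^3)}{(1+\eps)\,\min\{T/B,\ \ln(dT)\}}. \]
\end{itemize}
\end{theorem}

Part (b) follows from part (a) and \eqref{eq:phi}, with $\Gmax=T$ and $\Gmin=48K\ell^3/\gamma^3$.

\begin{remark}
The proof uses $\ALG$ only through \eqref{eq:good}. Thus, as in \citet{ISSS22}, one can handle full feedback or contextual bandits by changing the subroutine.
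\end{remark}

\subsection{Analysis: proof of Theorem~\ref{thm:main}}

Step 4 ensures that no budget is exceeded. It remains to prove \eqref{eq:main}.

\xhdr{Notation.}
Below, $\tau$ is any round up to and including the one in which the algorithm halts. Let $\pi_t(a)=\sum_i\lambda_{t,i}c_{t,i}(a)$ be the charge for arm $a$ in round $t$. For $X\in\Delta_K$, define
\[ R_\tau(X)=\sum_{t\le\tau}r_t(X),\qquad P_\tau(X)=\sum_{t\le\tau}\pi_t(X). \]
The algorithm's reward and payments are
\[ \REW_\tau=\sum_{t\le\tau}r_t(a_t),\qquad \Lambda_{\tau,i}=\sum_{t\le\tau}\lambda_{t,i}\,c_{t,i}(a_t),\qquad \Lambda_\tau=\sum_i\Lambda_{\tau,i}. \]
Let $D_{\tau,i}$ be the sum of the pool $H_i$ after round $\tau$.

We have $1\le\alpha\le2\ell$, because $\Gamma\le T$. Together with the hypothesis on $B$ and $\Gmin$, this gives
\begin{equation}\label{eq:small}
\eta\le\eta\alpha\le\frac{\gamma}{4W},\qquad 4W\Big(1+\frac{G_0}{B}\Big)\le\frac{\gamma\,\Gmin}{\alpha},\qquad \gamma B\ge1,\qquad G_0\ge1.
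\end{equation}
For the second inequality, note that $4W\alpha\,(1/\Gmin+1/B)\le4\gamma^2\le\gamma$.

\xhdr{Payments cover the pools.}
The next two lemmas are deterministic.

\begin{lemma}\label{lem:pool}
For each resource $i$,
\begin{equation}\label{eq:pool}
D_{\tau,i}\le B\theta_0+\alpha\Lambda_{\tau,i}\qquad\text{and}\qquad\theta_0\le\lambda_{\tau+1,i}\le\theta_0+\eta\alpha\Lambda_{\tau,i}.
\end{equation}
Moreover, if $X\in\Delta_K$ satisfies $\sum_{t\le\tau}c_{t,i}(X)\le B$ for all $i$, then $P_\tau(X)\le G_0+\alpha\Lambda_\tau$.
\end{lemma}

\begin{proof}
Pool entries never decrease, so $\theta_{t,i}\ge\theta_0$. Since $\eta\le1$, the update gives $\lambda_{t+1,i}\ge\min\{\lambda_{t,i},\theta_{t,i}\}$. By induction, all prices are at least $\theta_0$. In round $t$, the sum of the pool grows by exactly $(\lambda_{t,i}-\theta_{t,i})^+$. Summing \eqref{eq:update} over $t\le\tau$, we obtain
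\[ (\lambda_{\tau+1,i}-\theta_0)+\eta\,(D_{\tau,i}-B\theta_0)=\eta\alpha\Lambda_{\tau,i}. \]
Both terms on the left are nonnegative, which proves \eqref{eq:pool}.

After round $\tau$, the pool holds the $B$ largest among $\lambda_{1,i},\dots,\lambda_{\tau,i}$ and $B$ copies of $\theta_0$. The numbers $c_{t,i}(X)$ lie in $[0,1]$ and sum to at most $B$. Hence $\sum_{t\le\tau}\lambda_{t,i}c_{t,i}(X)\le D_{\tau,i}$. Now sum over $i$, and use \eqref{eq:pool} and $dB\theta_0=G_0$.
\end{proof}

\xhdr{Crux of the proof.}
We show that the budget lasts until the payments are large.

\begin{lemma}\label{lem:crux}
If $\alpha\Lambda_\tau\le\Gmax-G_0$, then $\sum_{t\le\tau}c_{t,i}(a_t)\le B-1$ for each resource $i$.
\end{lemma}

\begin{proof}
Fix $i$ and drop it from the notation. Write $c_t=c_{t,i}(a_t)$ and $C=\sum_{t\le\tau}c_t$. Let
\[ u_t=\big(\ln(\lambda_t/\theta_t)\big)^+\qquad\text{and}\qquad v_t=1-e^{-u_t}=(1-\theta_t/\lambda_t)^+ . \]
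Then \eqref{eq:update} reads $\lambda_{t+1}=\lambda_t(1+w_t)$, where $w_t=\eta(\alpha c_t-v_t)\ge-\frac12$. Since $c_t,v_t\in[0,1]$ and $\eta\le\eta\alpha\le\gamma$, we have $w_t^2\le\gamma\eta(\alpha c_t+v_t)$. Using $\ln(1+w)\ge w-w^2$ for $w\ge-\frac12$ and summing over $t$,
\begin{equation}\label{eq:log-price}
(1-\gamma)\,\alpha\,C\ \le\ (1+\gamma)\sum_{t\le\tau}v_t+\frac1\eta\ln\frac{\lambda_{\tau+1}}{\theta_0}.
\end{equation}
By \eqref{eq:pool}, $\lambda_{\tau+1}/\theta_0\le1+\Gmax/\theta_0\le1+dT^2\le e^\ell$. So, the last term is at most $\ell/\eta=\gamma\alpha B$.

In round $t$, the sum of the \emph{logarithms} of the pool entries grows by exactly $u_t$. Also, \eqref{eq:pool} gives $D_\tau\le\Gmax$. By concavity of the logarithm,
\[ \sum_{t\le\tau}u_t=\sum_{h\in H}\ln\frac h{\theta_0}\ \le\ B\ln\frac{D_\tau}{B\theta_0}\ \le\ B\ln z,\qquad\text{where } z=\frac{d\Gamma}{1-4\gamma}. \]
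Pad the sequence $(u_t)$ with zeros to length $T$. By concavity of $1-e^{-u}$,
\[ \sum_{t\le\tau}v_t\ \le\ T\big(1-z^{-B/T}\big)=B\,\varphi_n(z)\ \le\ (1+5\gamma)\,\alpha^*B. \]
The last step uses the Lipschitz property of $\varphi_n$, the bound $-\ln(1-4\gamma)\le5\gamma$, and $\alpha^*\ge1$.

For $\gamma\le\frac1{40}$ we have $(1+\gamma)(1+5\gamma)\le(1-3\gamma)(1+10\gamma)$. Therefore, \eqref{eq:log-price} yields $(1-\gamma)\alpha C\le(1-2\gamma)\alpha B$. We conclude that $C\le(1-\gamma)B\le B-1$.
\end{proof}

\xhdr{Regret bound for $\ALG$.}
Each copy of $\ALG$ faces an adaptive adversary with payoffs $(r_t-\pi_t)/S_t\in[-1,1]^K$. There are at most $T$ copies. With probability at least $1-\delta$, all of them satisfy \eqref{eq:good}; we condition on this event.

Multiply \eqref{eq:good} for each copy by its scale $S_t$, add up over the copies used by round $\tau$, and average over $a\sim X$. The scales are distinct powers of $2$, so they sum to at most $2S_\tau\le4(1+\max_{t\le\tau}\|\lambda_t\|_1)$. Since $|r_t-\pi_t|\le r_t+\pi_t$, every $X\in\Delta_K$ satisfies
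\[ (1-\gamma)R_\tau(X)-(1+\gamma)P_\tau(X)\ \le\ (1+\gamma)\REW_\tau-(1-\gamma)\Lambda_\tau+4W\big(1+\max_{t\le\tau}\|\lambda_t\|_1\big). \]
By \eqref{eq:pool}, $\|\lambda_t\|_1\le G_0/B+\eta\alpha\Lambda_\tau$ for all $t\le\tau$. By \eqref{eq:small}, the last term is then at most $\gamma\Gmin/\alpha+\gamma\Lambda_\tau$. Thus,
\begin{equation}\label{eq:primal}
(1+\gamma)\,\REW\ \ge\ (1-2\gamma)\Lambda_\tau+(1-\gamma)R_\tau(X)-(1+\gamma)P_\tau(X)-\gamma\Gmin/\alpha .
\end{equation}

\xhdr{Wrapping up.}
We apply \eqref{eq:primal} in one of two ways.

\emph{Case 1: the algorithm halts in some round $\tau$.} Lemma~\ref{lem:crux} gives $\alpha\Lambda_\tau>\Gmax-G_0$. Taking $X$ to be the null arm,
\[ (1+\gamma)\,\alpha\,\REW\ \ge\ (1-2\gamma)(\Gmax-G_0)-\gamma\Gmin\ \ge\ (1-4\gamma)(\Gmax-\Gmin). \]

\emph{Case 2: the algorithm never halts.} Let $(\tau,X^*)$ attain the maximum in \eqref{eq:OPT}. Let $X$ play $X^*$ with probability $\beta=\frac{1-2\gamma}{(1+\gamma)\alpha}\le1$, and the null arm otherwise. Then $R_\tau(X)=\beta\,\OPT$, and Lemma~\ref{lem:pool} gives $P_\tau(X)\le\beta(G_0+\alpha\Lambda_\tau)$. The terms with $\Lambda_\tau$ in \eqref{eq:primal} cancel, leaving
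\[ (1+\gamma)\,\alpha\,\REW\ \ge\ \frac{(1-\gamma)(1-2\gamma)}{1+\gamma}\,\OPT-(1-2\gamma)G_0-\gamma\Gmin\ \ge\ (1-4\gamma)(\OPT-\Gmin). \]

Finally, $(1+\gamma)\,\alpha/(1-4\gamma)\le(1+20\gamma)\,\alpha^*\le(1+\eps)\,\alpha^*$. So, \eqref{eq:main} holds in both cases. \qed

\section{Lower bounds}\label{sec:LB}

We call a randomized algorithm \emph{$\alpha$-competitive} if $\E[\REW]\ge(\OPT-\Gmin)/\alpha$ on every oblivious instance with $\OPT\le\Gmax$. Under the hypothesis of Theorem~\ref{thm:main}, \Pool{} is $\frac{1+\eps}{1-\delta}\alpha^*$-competitive. In this section $\alpha$ denotes the ratio of an arbitrary algorithm.

\begin{theorem}\label{thm:LB}
Consider any $\alpha$-competitive algorithm, and let $n=T/B$.
\begin{itemize}
\item[(a)] If $d=1$, $n$ is an integer, $K>n$ and $\Gmax\le B$, then $(1+\frac1B)\,\alpha\ge\varphi_n(\Gamma)$.
\item[(b)] Let $y=\ln(d\Gamma)$, and assume $y\ge30$, $\Gamma\ge y^6$ and $B\ge y$. Then
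\[ \alpha\ \ge\ \Big(1-O\Big(\frac{\ln y}{y}\Big)\Big)\,\varphi_n(d\Gamma) \]
in each of the following cases: (i) $K\ge y^6$ and $n\ge y^5$; (ii) $K\ge y^6$ and $d=1$; (iii) $K\ge e^{y^3}$.
\item[(c)] Fix $d$, $\Gamma\ge d$ and $\xi>0$. If $\Gmax\le B$, and $n$ and $K$ are large enough in terms of $d,\Gamma,\xi$, then
\[ (1+\tfrac1B)\,\alpha\ \ge\ \ln d+\ln(\Gamma-d+1)-\xi. \]
\end{itemize}
These bounds hold even if the algorithm sees the outcomes of all arms in each round before it chooses.
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $\delta=1/T$ and $y=\ln(d\Gamma)$. Suppose $\Gamma\to\infty$, with $\min\{\Gamma,K\}\ge y^6$ and $\min\{B,\Gmin\}/(K\ell^3)\to\infty$. If $d=\Gamma^{o(1)}$ or $B\le T/y^5$, then the optimal competitive ratio is
\[ (1\pm o(1))\cdot\frac TB\Big(1-(d\Gamma)^{-B/T}\Big). \]
\end{corollary}

\begin{proof}
Since $\varphi_n(d\Gamma)\ge1-\frac1{d\Gamma}$, the upper bound follows from Theorem~\ref{thm:main} with $\eps\to0$. If $B\le T/y^5$, the lower bound is case (i). If $d=\Gamma^{o(1)}$, apply case (ii) to instances that use only one resource, and note that $\varphi_n(\Gamma)\ge\frac{\ln\Gamma}{\ln(d\Gamma)}\,\varphi_n(d\Gamma)$ by concavity.
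\end{proof}

\xhdr{Priced families.}
All constructions in this section have the following form. There are a random \emph{hidden resource} $s\in[d]$, a filtration $\mF_1\subseteq\dots\subseteq\mF_L$, and fixed \emph{prices} $0<p_1\le\dots\le p_L$. Time begins with $L$ phases of fixed lengths. All rounds of phase $j$ have the same outcomes $r^j(a)$ and $c^j_i(a)$. These are $\mF_j$-measurable and satisfy
\begin{equation}\label{eq:fair}
r^j(a)\ \le\ \frac{p_j}{B}\;\E\big[c^j_s(a)\mid\mF_j\big]\qquad\text{for each arm } a.
\end{equation}
The random instance $\mI_j$ consists of phases $1,\dots,j$, followed by all-zero outcomes. Its \emph{weight} is $w_j=1/p_j-1/p_{j+1}\ge0$, where $1/p_{L+1}:=0$.

An arm is \emph{fresh} for a phase if its outcomes are zero in all other phases. A \emph{rung} is a phase $j$ in which $s$ is $\mF_j$-measurable and only one arm has nonzero outcomes. This arm is fresh, consumes only $s$, and earns $p_j/B$ per unit consumed.

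\begin{lemma}\label{lem:family}
For any priced family, every algorithm satisfies $\sum_jw_j\,\E[\REW(\mI_j)]\le1+\frac1B$. Consequently, if $\OPT(\mI_j)\le\Gmax$ always holds, then every $\alpha$-competitive algorithm satisfies
\begin{equation}\label{eq:family}
(1+\tfrac1B)\,\alpha\ \ge\ \sum_jw_j\,\E[\OPT(\mI_j)]-\frac{\Gmin}{p_1}.
\end{equation}
\end{lemma}

\begin{proof}
Run the algorithm on $\mI_L$. Let $\rho_j$ be its expected reward in phase $j$, and let $b_j$ be its expected consumption of $s$ in that phase. Its pulls in phase $j$ are determined by $\mF_j$ and its random seed, which is independent of the family. Hence \eqref{eq:fair} gives $\rho_j\le p_jb_j/B$. The stopping rule gives $\sum_jb_j\le B+1$.

The instances $\mI_j$ and $\mI_L$ agree on the first $j$ phases, so $\E[\REW(\mI_j)]=\sum_{k\le j}\rho_k$. Therefore
\[ \sum_jw_j\,\E[\REW(\mI_j)]=\sum_k\rho_k/p_k\ \le\ 1+\tfrac1B. \]
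Now \eqref{eq:family} follows, since $\sum_jw_j=1/p_1$.
\end{proof}

\subsection{Warm-up: one resource}

\begin{proof}[Proof of Theorem~\ref{thm:LB}(a)]
Let $g=\Gamma^{1/n}$. Take $n$ rungs of $B$ rounds each, with consumption $1$ per round and prices $p_j=\Gmin g^j\le B$. Then $\OPT(\mI_j)=p_j\le\Gmax$. The right-hand side of \eqref{eq:family} equals $(n-1)(1-1/g)+1-1/g=\varphi_n(\Gamma)$.
\end{proof}

\citet{ISSS22} ask whether one algorithm can achieve their ratio for all $\Gmin$ at once, that is, the ratio $O(\ln(T/\OPT))$. A similar family shows that it cannot.

\begin{proposition}\label{prop:uniform}
Let $d=1$, $L=\lfloor\log_2(T/B)\rfloor\ge2$ and $K>L$. Suppose an algorithm satisfies $\E[\REW]\ge\frac{\OPT}{C\ln(T/\OPT)}-B$ on all instances with $B\le\OPT\le T/2$. Then $C=\Omega(\log L)$.
\end{proposition}

\begin{proof}
Take $L$ rungs with prices $p_j=2^{j-1}B$. Rung $j$ has $p_j$ rounds, each with reward $1$ and consumption $B/p_j$. The total length is less than $T$, and $\OPT(\mI_j)=p_j$. We have $w_jp_j\ge\frac12$, $T/p_j\le2^{L-j+2}$ and $\sum_jw_j=1/B$. By Lemma~\ref{lem:family},
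\[ 2+\frac1B\ \ge\ \sum_{j=1}^L\frac1{2C\,(L-j+2)\ln2}=\frac{\Omega(\log L)}{C}.\qedhere \]
\end{proof}

For example, $B=T^{0.9}$ forces $C=\Omega(\log\log T)$, and here the allowance $B$ exceeds the regret term in \eqref{eq:intro-old}.

\subsection{The main lower bound: proof of Theorem~\ref{thm:LB}(b)}

The construction has two stages. In the first stage, the set of candidates for $s$ shrinks by a factor of about $g$ per phase. The benchmark spends only on the resources that are about to be eliminated, but the algorithm cannot tell which ones these are. In the second stage, $s$ is revealed and its price rises by a factor of $g$ per phase. Each phase contributes about $1-1/g$ to the bound.

\xhdr{Parameters.}
Let
\[ N=\min\{n,\lceil y^2\rceil\},\qquad L=\lceil N\rceil,\qquad\omega=N-L+1\in(0,1],\qquad Z=\lfloor T/N\rfloor. \]
Each phase has $Z$ rounds, except that the last has $\omega Z$ rounds. This number is an integer: either $N=n$ and $Z=B$, or $\omega=1$. The total length is $NZ\le T$. Also, $Z\ge\max\{B,T/(2N)\}$ and $L\le2y^2$. Next, let
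\[ z=d\Gamma/y^6,\qquad m=\lceil Ny\rceil,\qquad h=\big\lfloor m(1-z^{-1/N})\big\rfloor,\qquad q=h/m,\qquad g=1/(1-q). \]
Since $y\ge30$, we have $z\ge2$, so $\varphi_N(z)\ge\frac12$ and $1\le h<m$. Moreover,
\begin{equation}\label{eq:q}
g^N\le z\qquad\text{and}\qquad Nq\ge\varphi_N(z)-1/y.
\end{equation}
Let $L_1$ be the number of $j\in[L-1]$ with $g^{j-1}\le d/y$, and let $L_2=L-L_1\ge1$. Either $L_2=1$ or $g^{L_1}>d/y$. In both cases,
\begin{equation}\label{eq:top}
g^{L_2-1}\le\Gamma/y^5.
\end{equation}

\begin{construction}\label{con:main}
Draw $s$ uniformly from $[d]$. For each $j\le L_1$, give each resource $i$ an independent uniform \emph{color} $\chi_j(i)\in\mathbb Z_m$. Starting from $V_1=[d]$, define
\[ V_j(b)=\big\{i\in V_j:\ \chi_j(i)-b\in\{1,\dots,h\}\big\}\quad\text{for } b\in\mathbb Z_m . \]
Draw $\sigma_j$ uniformly among the $m-h$ values $b$ with $s\notin V_j(b)$, and set $V_{j+1}=V_j\setminus V_j(\sigma_j)$. Let $\mF_j$ be generated by $\chi_1,\dots,\chi_j$ and $\sigma_1,\dots,\sigma_{j-1}$.

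\emph{Stage 1} consists of phases $1,\dots,L_1$, all with price $p=y\,\Gmin$. Its arms carry \emph{labels}:
\begin{itemize}
\item In case (i), there is an arm $(j,b)$ for each $j\le L_1$ and $b\in\mathbb Z_m$. It has label $b$ in phase $j$, and no label in the other phases. Set $J=L_1$.
\item In case (iii), there is an arm for each sequence $(b_1,\dots,b_{L_1})\in\mathbb Z_m^{L_1}$. It has label $b_j$ in phase $j$. Set $J=1$.
\item In case (ii), $L_1=0$ and the stage is empty.
\end{itemize}
In each round of phase $j$, an arm with label $b$ consumes $JB/Z$ of each resource in $V_j(b)$, and earns $\frac{Jp}{Z}\cdot\frac{|V_j(b)|}{|V_j|}$. An arm without a label has zero outcomes.

\emph{Stage 2} consists of $L_2$ rungs, with prices $y^2\Gmin\,g^{k-1}$ for $k\in[L_2]$ and consumption $B/Z$ per round. Here the filtration includes $s$ and all the randomness above.
\end{construction}

\xhdr{The construction is valid.}
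We have $m\le2y^3$. Counting the null arm, the number of arms is at most $mL+L+1\le y^6$ in cases (i) and (ii), and at most $m^L+L+1\le e^{y^3}$ in case (iii). Any remaining arms have zero outcomes.

Consumptions are at most $1$. This is clear for $J=1$ and for the rungs. In case (i), $n\ge N^2$ and $N$ is an integer, so $Z\ge NB\ge JB$. Rewards in stage 1 are at most $2N^2p/T\le8y^5/\Gamma\le1$. By \eqref{eq:top}, prices in stage 2 are at most $\Gmax/y^3$, so rewards there are at most $2N/y^3\le1$. The total reward of any one arm is at most $\max\{L_1p,\Gmax/y^3\}\le\Gmax$. Hence $\OPT(\mI_j)\le\Gmax$.

Given the colors and $s=i$, the observed values $\sigma_1,\dots,\sigma_{j-1}$ have probability $(m-h)^{-(j-1)}$ if $i\in V_j$, and probability $0$ otherwise. So, given $\mF_j$, the resource $s$ is uniform on $V_j$. It follows that \eqref{eq:fair} holds with equality.

\xhdr{The benchmark in stage 1.}
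Suppose $L_1\ge1$. Let $X$ be uniform over the arms $(j,\sigma_j)$ in case (i), and let $X$ be the arm $(\sigma_1,\dots,\sigma_{L_1})$ in case (iii). In phase $j$, this distribution puts mass $1/J$ on label $\sigma_j$, and the rest on arms without a label. It consumes $B$ units of each resource in $V_j(\sigma_j)$, and earns $p\,|V_j(\sigma_j)|/|V_j|$. The sets $V_j(\sigma_j)$ are disjoint, so $X$ is feasible.

Condition on $s$, its colors, and all $\sigma_j$. The colors of the other resources remain independent and uniform. Thus, each surviving resource other than $s$ is eliminated independently with probability $q$ per phase. In particular, $|V_j|-1$ is binomial with parameters $d-1$ and $g^{-(j-1)}$, which implies $\E[1/|V_j|]\le g^{j-1}/d$. Therefore,
\[ \frac{\E[\OPT(\mI_{L_1})]}{p}\ \ge\ \sum_{j\le L_1}q\,\Big(1-\E\Big[\frac1{|V_j|}\Big]\Big)\ \ge\ L_1q-\frac qd\sum_{j\le L_1}g^{j-1}\ \ge\ L_1q-\frac{g^{L_1-1}}d\ \ge\ L_1q-\frac1y. \]

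\xhdr{Putting it all together.}
We evaluate \eqref{eq:family}. If $L_1\ge1$, the instance $\mI_{L_1}$ has weight $(1-1/y)/p$. Each rung except the last contributes at least $1-1/g=q$, because playing its arm earns its price. The last rung contributes at least $\omega\ge\omega q$. Finally, $\Gmin/p_1\le1/y$. Since $L_1+L_2-1+\omega=N$, for any $L_1\ge0$ we get
\[ (1+\tfrac1B)\,\alpha\ \ge\ (1-\tfrac1y)\,Nq-\tfrac2y\ \ge\ (1-\tfrac1y)\,\varphi_N(z)-\tfrac3y, \]
where the second step uses \eqref{eq:q}.

By concavity, $\varphi_N(z)\ge(1-\frac{6\ln y}y)\,\varphi_N(d\Gamma)$. If $N<n$, then $N\ge y^2$, and \eqref{eq:phi} gives $\varphi_N(d\Gamma)\ge y-\frac12\ge(1-\frac1{2y})\,\varphi_n(d\Gamma)$. The claim follows, since $\varphi_n(d\Gamma)\ge\frac12$ and $B\ge y$. \qed

\subsection{The additive constant: proof of Theorem~\ref{thm:LB}(c)}

To avoid losing even an additive constant, we reveal the hidden resource gradually.

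\begin{construction}
Fix a multiple $M$ of $d$, and integers $L_1,L_2\ge1$. Let $\mu_1$ be the uniform distribution on $[d]$. If $\mu_j$ is a point mass, let $\mu_{j+1}=\mu_j$. Otherwise, obtain $\mu_{j+1}$ by moving mass $1/M$ between the first two resources in the support of $\mu_j$, in a uniformly random direction. Draw $s$ from $\mu_{L_1}$.

All phases have $dB$ rounds. Each phase $j\le L_1$ has price $\Gmin$, and $\mF_j$ is generated by $\mu_1,\dots,\mu_j$. It has a fresh arm $(j,i)$ for each resource $i$, which consumes $1$ unit of $i$ and earns $\Gmin\,\mu_j(i)/B$ per round. These phases are followed by rungs with consumption $1$ per round and prices $\Gmin g^k$ for $k=0,\dots,L_2$, where $g^{L_2}=\Gamma-d+1$.
\end{construction}

The sequence $(\mu_j)$ is a martingale, so $\Pr[s=i\mid\mF_j]=\mu_j(i)$ and \eqref{eq:fair} holds. Rewards are at most $\Gmax/B\le1$. Each arm uses a single resource. A feasible distribution thus earns at most $\Gmin$ from each resource $i\ne s$, and at most $(\Gamma-d+1)\,\Gmin$ from $s$. Hence $\OPT\le\Gmax$.

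Let $Y=\sum_{i\ne s}\max_{j\le L_1}\mu_j(i)$, and consider the instance that ends with a rung of price $p$. Put mass $1/d$ on the arm of this rung. For each $i\ne s$, put mass $1/d$ on an arm $(j,i)$ that maximizes $\mu_j(i)$. This is feasible, so $\OPT\ge\Gmin Y+p$. The weights of the rungs sum to $1/\Gmin$, so \eqref{eq:family} gives
\[ (1+\tfrac1B)\,\alpha\ \ge\ \E[Y]+L_2(1-1/g)=\E[Y]+\varphi_{L_2}(\Gamma-d+1). \]
The last term tends to $\ln(\Gamma-d+1)$ as $L_2\to\infty$.

If the process is continued forever, each $\mu_j(i)$ moves in steps of $1/M$ and is absorbed at $0$ or $1$. By optional stopping, $\Pr[\sup_j\mu_j(i)\ge k/M]=M/(dk)$ for each integer $k\in[M/d,M]$. Therefore,
\[ \sum_{i}\E\Big[\sup_j\mu_j(i)\Big]=1+\sum_{k=M/d+1}^M\frac1k\ \longrightarrow\ 1+\ln d\qquad\text{as } M\to\infty. \]
Omitting $i=s$ loses at most $1$. By monotone convergence, $\E[Y]\ge\ln d-\xi/2$ for suitable $M$ and $L_1$. The construction needs $n\ge d(L_1+L_2+1)$ and $K\ge dL_1+L_2+2$, and these bounds depend only on $d,\Gamma,\xi$. \qed

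\section{Small budgets}\label{sec:small}

Theorem~\ref{thm:main} requires $B\ge\tilde\Omega(K)$. For smaller budgets, the cost of finding a good arm determines the ratio, up to logarithmic factors.

\begin{theorem}\label{thm:small}
Consider Adversarial BwK with bandit feedback and an oblivious adversary, and let $\delta=\frac12$.
\begin{itemize}
\item[(a)] For any algorithm and any $G\in(0,T]$, some instance has $\OPT=G$ and $\E[\REW]\le\frac{B+1}{K-1}\,G$.
\item[(b)] There is an absolute constant $c_0$ such that, for any $B\ge2c_0\ell^3$, some algorithm achieves
\[ \E[\REW]\ \ge\ \frac{\OPT-2c_0K\ell^3}{O(\ell+K\ell^4/B)}. \]
\end{itemize}
\end{theorem}

\begin{proof}
(a) Choose one non-null arm uniformly at random. Give it reward $G/T$ and no consumption in every round. Give all other non-null arms no reward and consumption $1$. Until it pulls the chosen arm, the algorithm behaves as on the instance in which all non-null arms are of the second kind. On that instance it pulls at most $B+1$ non-null arms. So, it finds the chosen arm with probability at most $\frac{B+1}{K-1}$.

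(b) Let $c_0=48\cdot40^3$ and $k=\min\{K-1,\lfloor B/(c_0\ell^3)\rfloor-1\}\ge1$. Sample $k$ non-null arms uniformly without replacement. Run \Pool{} on these arms and the null arm, with $\eps=1$, $\Gmin=c_0(k+1)\ell^3\le B$ and $\Gmax=T$.

Let $\OPT'$ be the benchmark for the sampled arms. Moving the mass of all other arms to the null arm preserves feasibility in \eqref{eq:OPT}, so $\E[\OPT']\ge\frac k{K-1}\OPT$. By Theorem~\ref{thm:main} and $\alpha^*\le\ell$,
\[ \E[\REW]\ \ge\ \frac{\E[\OPT']-\Gmin}{4\ell}\ \ge\ \frac{k}{4\ell\,(K-1)}\,\big(\OPT-2c_0K\ell^3\big). \]
It remains to note that $(K-1)/k=O(1+K\ell^3/B)$.
\end{proof}

\section{Open Questions}\label{sec:open}

Our bounds leave the following gaps.
\begin{itemize}
\item What is the optimal ratio as a function of $K$ when there are fewer arms than Theorem~\ref{thm:LB}(b) requires, for example a constant number?
\item Suppose $d\ge\Gamma^{\Omega(1)}$, while $T/B$ and $K$ are polylogarithmic and $T/B<\ln^5(d\Gamma)$. Cases (i) and (ii) of Theorem~\ref{thm:LB}(b) then determine the ratio only up to a factor of $\ln(d\Gamma)/\ln\Gamma$. This factor is a constant if $d$ is polynomial in $\Gamma$. Is the large number of arms in case (iii) necessary?
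\item What are the right powers of $\ell$ and $1/\eps$ in the condition on $B$ and $\Gmin$?
\end{itemize}

\appendix
\section{Standard tools}

\subsection{The bandit subroutine: proof of Lemma~\ref{lem:good}}\label{app:good}

\xhdr{The algorithm.}
Let $\kappa=2\ell/\gamma$ and $\zeta=1/(4\kappa)$. Let $\mathcal P=\{p\in\Delta_K:\ p(a)\ge\frac1{KT}\ \forall a\}$. The Bregman divergence of the log-barrier is
\[ \mathcal D(u,p)=\sum_a\Big(\frac{u(a)}{p(a)}-1-\ln\frac{u(a)}{p(a)}\Big). \]
Start from the uniform distribution $p_1$. In round $t$, draw $a_t\sim p_t$. Let $m_t(a)=\max_{t'\le t}1/p_{t'}(a)$, with $m_0(a)=0$. Define
\[ \hat f_t(a)=\frac{\mathbf 1\{a_t=a\}\,f_t(a)}{p_t(a)},\qquad \tilde f_t(a)=\hat f_t(a)+\kappa\,\big(m_t(a)-m_{t-1}(a)\big), \]
and let $p_{t+1}$ maximize $\zeta\langle\tilde f_t,p\rangle-\mathcal D(p,p_t)$ over $p\in\mathcal P$.

\xhdr{The estimates are optimistic.}
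Let $F_\tau(a)=\sum_{t\le\tau}(f_t(a)-\gamma|f_t(a)|)$. We claim that, with probability at least $1-\delta/T$,
\begin{equation}\label{eq:optimism}
F_\tau(a)\ \le\ \sum_{t\le\tau}\tilde f_t(a)\qquad\forall\tau\in[T],\ a\in[K].
\end{equation}
Fix an arm $a$ and a number $m=2^kK$ with $0\le k\le\lceil\log_2T\rceil$. There are at most $KT$ such pairs. Both $m_t(a)$ and $f_t$ are determined before $a_t$ is drawn. If $m_t(a)\le m$, then $Q=\frac\gamma m\hat f_t(a)$ satisfies $|Q|\le1$. Its conditional mean is $\frac\gamma mf_t(a)$, and its conditional second moment is at most $\frac{\gamma^2}m|f_t(a)|$. Since $e^{-Q}\le1-Q+Q^2$, the process
\[ \exp\Big(\frac\gamma m\sum_{t\le\tau}\mathbf 1\{m_t(a)\le m\}\,\big(f_t(a)-\gamma|f_t(a)|-\hat f_t(a)\big)\Big) \]
is a supermartingale that starts at $1$. By Ville's maximal inequality, it stays below $e^\ell$ except with probability $e^{-\ell}$. A union bound over the pairs gives failure probability at most $KTe^{-\ell}\le\delta/T$.

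Given $\tau$ and $a$, choose $m$ with $m_\tau(a)\le m<2m_\tau(a)$. Then $F_\tau(a)-\sum_{t\le\tau}\hat f_t(a)\le m\ell/\gamma\le\kappa\,m_\tau(a)$, which is \eqref{eq:optimism}.

\xhdr{Regret for the estimates.}
Let $e_t(a)=p_t(a)\,(m_t(a)-m_{t-1}(a))\in[0,1]$. For $t\ge2$ we have $e_t(a)=1-m_{t-1}(a)/m_t(a)\le\ln(m_t(a)/m_{t-1}(a))$. Hence $\sum_te_t(a)\le1+\ln T\le\ell$. Let
\[ w_t(a)=\zeta\,p_t(a)\,\tilde f_t(a)=\zeta\,\big(\mathbf 1\{a_t=a\}f_t(a)+\kappa\,e_t(a)\big)\ \in\ [-\tfrac12,\tfrac12]. \]
For any $u\in\mathcal P$, first-order optimality of $p_{t+1}$ gives
\[ \zeta\langle\tilde f_t,u-p_t\rangle\ \le\ \mathcal D(u,p_t)-\mathcal D(u,p_{t+1})+\big[\zeta\langle\tilde f_t,p_{t+1}-p_t\rangle-\mathcal D(p_{t+1},p_t)\big]. \]
For $|w|\le\frac12$ we have $\sup_{x>0}\{w(x-1)-(x-1-\ln x)\}=-w-\ln(1-w)\le w^2$. So, the bracket is at most
\[ \sum_aw_t(a)^2\ \le\ \zeta\Big(\gamma|f_t(a_t)|+\frac\kappa2\sum_ae_t(a)\Big). \]
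Also, $\langle\tilde f_t,p_t\rangle=f_t(a_t)+\kappa\sum_ae_t(a)$ and $\mathcal D(u,p_1)=-\sum_a\ln(Ku(a))\le K\ell$. Summing over $t\le\tau$,
\[ \sum_{t\le\tau}\langle\tilde f_t,u\rangle\ \le\ \sum_{t\le\tau}\big(f_t(a_t)+\gamma|f_t(a_t)|\big)+\frac{K\ell}\zeta+\frac32\kappa K\ell . \]
The last two terms add up to $11K\ell^2/\gamma$.

Finally, fix an arm $a$. Let $u\in\mathcal P$ put mass $1-1/T$ on $a$, and spread the rest uniformly over all arms. By \eqref{eq:optimism} and $F_\tau\in[-2T,T]^K$, the left-hand side is at least $\langle F_\tau,u\rangle\ge F_\tau(a)-3$. Since $3\le K\ell^2/\gamma$, this proves \eqref{eq:good} with $W=12K\ell^2/\gamma$. \qed

\subsection{The two benchmarks: proof of Lemma~\ref{lem:FD}}\label{app:FD}

Let $(\tau,X^*)$ attain \eqref{eq:OPT}. Play $X^*$ with probability $1-\eps$, and the null arm otherwise. By Chernoff bounds, some budget is exceeded by round $\tau$ with probability at most $d\,e^{-\eps^2B/2}\le1/T\le\eps$. The arm drawn in a round is independent of whether that round is reached. Hence $\OPTFD\ge(1-\eps)^2\,\OPT\ge(1-2\eps)\,\OPT$.

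Conversely, fix $X\in\Delta_K$. Let $R_t=\sum_{t'\le t}r_{t'}(X)$ and $C_t=\max_i\sum_{t'\le t}c_{t',i}(X)$. Mixing $X$ with the null arm shows that $R_t\le\OPT\cdot\max\{1,C_t/B\}$. If $C_T<(1+\eps)B$, then $X$ earns at most $(1+\eps)\,\OPT$.

Otherwise, let $t$ be the first round with $C_t\ge(1+\eps)B$. Then $R_t\le(1+\eps+1/B)\,\OPT$. By Chernoff bounds, play continues past round $t$ with probability at most $e^{-\eps^2B/4}\le1/T$. So, the later rounds contribute at most $R_T/T\le\OPT/B$ in expectation. Since $2/B\le\eps$, we obtain $\OPTFD\le(1+2\eps)\,\OPT$. \qed

\end{document}
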